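# Cut-free nested sequents for all universal classes of quantified modal frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a cut-free nested sequent calculus, with a formula interpretation and syntactic cut elimination, for the quantified modal logic of every universally axiomatised class of varying-domain frames. Previous nested calculi for quantified modal logics covered particular Horn conditions. We also address the problem of Lyon and Orlandelli of interpreting nested sequents without an existence predicate. We give such an interpretation for all of their logics, and show that the approach they proposed fails, in a precise sense, for decreasing domains.

## 1. Introduction

### Previous results

Nested sequents are trees of sequents [1]. They are *internal*: each can be read as a formula. Lyon and Orlandelli [7] gave nested calculi for the quantified versions of the fifteen logics of the modal cube, with varying, increasing, decreasing or constant domains. They proved soundness, completeness, height-preserving structural properties and syntactic cut elimination.

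The strongest result of this kind that I know is their 2026 extension [8] (see also [6]). It covers seriality, the path conditions $wR^nu\wedge wR^kv\to uRv$, and increasing, decreasing, classical and nonempty domains. All of these are Horn conditions.

Non-Horn conditions can be treated by labelled calculi [9, 10], which store relational atoms and in general have no formula interpretation. In propositional logic, conditions of a special shape can be treated by hypersequents [5]. Tanaka [12] proves completeness theorems for axiomatic systems with the Barcan formula over universal classes.

The formula interpretation in [7, 8] uses identity to express existence. The paper [7, §6] asks for nested sequents with a formula interpretation when existence is not expressible. It conjectures that Brünnler's universally closed nesting [2] might provide them.

### New results

**Theorem 1.** *Let $T$ be any set of universal first-order sentences about accessibility, membership in domains, and equality of worlds and of objects. More generally, let $T$ be any set of tree-universal sentences (§2). The calculus $\mathsf N(T)$ of §3 uses the nested sequents and formula interpretation of [7], and has the subformula property. Moreover:*

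*(a) It is sound and complete for the frames satisfying $T$.*

*(b) Weakening, contraction, substitution, merging and necessitation are height-preserving admissible, and all rules are height-preserving invertible.*

*(c) Cut is eliminable by an explicit transformation of derivations.*

This includes every logic of [7, 8]. It also includes any combination of linearity, bounded width, bounded depth, bounded branching, domains of bounded size, disjoint domains, and domains linearly ordered by inclusion. The extension is proper even propositionally (§3).

The next theorem concerns *basic* theories (§6), which include all those of [7, 8].

**Theorem 2.** *For basic $T$, the calculus $\mathsf N(T)$ restricts to a sound and cut-free complete calculus on a class of identity-free sequents. The class contains all identity-free sequents with empty signatures. Each $S$ in it has an identity-free interpretation $\mathrm{fm}^\circ(S)$, valid on exactly the same $T$-frames as $S$.*

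*Except when $T$ contains the decreasing-domain condition and does not imply the increasing one, $\mathrm{fm}^\circ(S)$ uses only predicate letters of $S$ and holds at exactly the same worlds of every $T$-model.*

**Theorem 3.** *Take any of the ten non-symmetric logics of the cube, with decreasing domains and without identity. No calculus of universally closed nested sequents is complete for it if all inferences other than $R\forall$ are witness-free (§7).*

Our main rule generalises propagation and reachability rules [4, 6, 8], and resembles theory resolution [11]. It branches over a disjunction of frame facts, but its premises do not record which disjunct was chosen. This keeps sequents tree-shaped. For completeness, we recover consistent choices by compactness. For cut elimination, we assume frame facts temporarily and then discharge them (Lemma 5).

## 2. Frames and sequents

Formulas are given by
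$$A::=P(\bar x)\mid x=y\mid\bot\mid A\to A\mid\forall xA\mid\Box A,$$
with denumerably many variables and predicate letters of each arity. They are identified up to renaming of bound variables. The other connectives are defined as usual. Rigid constants can be treated as free variables.

A *frame* is $(W,R,U,D)$, where $W,U\neq\emptyset$, $R\subseteq W^2$ and $D_w\subseteq U$ for $w\in W$. A *model* interprets each $n$-ary letter at each world by a subset of $U^n$. Assignments take values in $U$, the symbol $=$ is identity, and $\forall$ at $w$ ranges over $D_w$. A formula *holds at* $w$ if it is true there under all assignments.

These are the frames of [8]. In [7], $U=\bigcup_wD_w$. This gives the same logics for the conditions considered there: constant domains become $D_w=U$, and in the other cases one can add an isolated reflexive world with domain $U$.

### Frame conditions

The *frame language* has world variables $u,v,\dots$ and the object variables $x,y,\dots$. Its atoms are $uRv$, $u=v$, $x=y$ and $E(u,x)$, the last meaning $x\in D_u$.

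An *extension formula* has the form
$$\varepsilon(\bar u,\bar x)=\exists v_1\dots v_m\,\exists\bar y\;\delta,\qquad \delta=p_1Rv_1\wedge\dots\wedge p_mRv_m\wedge\eta .$$
Here $m\ge0$, each $p_j$ is among $\bar u,v_1,\dots,v_{j-1}$, and $\eta$ is a conjunction of $E$-atoms. A *tree-universal sentence* is the universal closure of a Boolean combination of atoms and extension formulas. In particular every universal sentence is tree-universal. So are the closures of these standard conditions:

- (inc) $uRv\wedge E(u,x)\to E(v,x)$;
- (dec) $uRv\wedge E(v,x)\to E(u,x)$;
- (cl) $E(u,x)$;
- (ser) $\exists v\,uRv$;
- (ne) $\exists x\,E(u,x)$.

Fix a set $T$ of tree-universal sentences. Form $T^*$ by replacing each extension formula $\varepsilon$ in $T$ by a new atom $[\varepsilon](\bar u,\bar x)$ and adding the closure of $\delta\to[\varepsilon](\bar u,\bar x)$. Then $T^*$ is universal. Every $T$-frame satisfies it when $[\varepsilon]$ is read as $\varepsilon$.

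A *constraint* is a quantifier-free formula in the language of $T^*$. Write $\varphi\rhd\psi$ if $T^*$ proves $\varphi\to\psi$ in first-order logic with equality. This relation is preserved by substitution of variables.

There are no function symbols. So, by Herbrand's theorem, $\varphi\rhd\psi$ is propositional consequence from the instances of $T^*$ and the equality axioms over the variables of $\varphi,\psi$ (taking at least one of each sort). For fixed finite $T$ it is decidable in coNP.

### Nested sequents

A *nested sequent* $S$ is a finite rooted tree whose nodes carry expressions $X;\Gamma\Rightarrow\Delta$. Here $\Gamma,\Delta$ are finite multisets of formulas, and the *signature* $X$ is a finite multiset of variables. As in [7],
$$\mathrm{fm}(X;\Gamma\Rightarrow\Delta,[S_1],\dots,[S_n])=\Big(\bigwedge_{x\in X}\exists z\,(z=x)\wedge\bigwedge\Gamma\to\bigvee\Delta\Big)\vee\bigvee_k\Box\,\mathrm{fm}(S_k).$$

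We use distinct world variables as addresses of nodes. The *signed formulas* $u{:}A^\bullet$ and $u{:}A^\circ$ denote occurrences of $A$ in the antecedent and succedent of $u$, respectively. We use the following notation.

- $S+i$ adds the signed formula $i$.
- $S+E(u,x)$ adds $x$ to the signature of $u$.
- $S+uRv$, for a new address $v$, adds an empty child $v$ of $u$.

If $\delta$ is the body of an extension formula, with $\bar u$ nodes of $S$ and the bound variables new, then $S+\delta$ is again a nested sequent.

The *diagram* $d(S)$ is the conjunction of $uRv$ for each tree edge, $E(u,x)$ for each signature entry, and $x=y$ for each $u{:}(x=y)^\bullet$ in $S$.

A *refutation* of $S$ in a model is an assignment $\iota$ of worlds to nodes and objects to object variables that satisfies $d(S)$, makes each $u{:}A^\bullet$ true at $\iota u$, and makes each $u{:}A^\circ$ false at $\iota u$. By induction on the tree, $\mathrm{fm}(S)$ holds at $w$ iff no refutation sends the root to $w$. In that case we say that $S$ holds at $w$.

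## 3. The calculus

There are four *logical rules*, with $y$ and $v$ fresh:
$$\frac{S+u{:}A^\circ\qquad S+u{:}B^\bullet}{S+u{:}(A\to B)^\bullet}\,L{\to}\qquad\qquad\frac{S+u{:}A^\bullet+u{:}B^\circ}{S+u{:}(A\to B)^\circ}\,R{\to}$$
$$\frac{S+E(u,y)+u{:}A(y/x)^\circ}{S+u{:}(\forall xA)^\circ}\,R\forall\qquad\qquad\frac{S+uRv+v{:}A^\circ}{S+u{:}(\Box A)^\circ}\,R\Box$$

The fifth and last rule combines *moves*. A move $m$ has a *guard* $g(m)$ and at most one premise. It is *available* in $S$ if its required formulas occur in $S$. In the table, $u,v,\bar u$ are arbitrary nodes of $S$, the object variables are arbitrary, and $\varepsilon$ is an extension formula of $T$ with body $\delta$.

| Move | Requires | Guard | Premise |
|---|---|---|---|
| box | $u{:}(\Box A)^\bullet$ | $uRv$ | $S+v{:}A^\bullet$ |
| instance | $u{:}(\forall xA)^\bullet$ | $E(u,y)$ | $S+u{:}A(y/x)^\bullet$ |
| extension | nothing | $[\varepsilon](\bar u,\bar x)$ | $S+\delta$ |
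| atom | $u{:}P(\bar x)^\bullet$ and $v{:}P(\bar y)^\circ$ | $u=v\wedge\bar x=\bar y$ | none |
| identity | $u{:}(x=y)^\circ$ | $x=y$ | none |
| falsum | $u{:}\bot^\bullet$ | $\top$ | none |

In an extension move, the bound variables of $\varepsilon$ are replaced by distinct fresh variables, occurring neither in $S$ nor in the guard.

> **Rule Fr.** Let $m_1,\dots,m_k$, with $k\ge0$, be moves available in $S$ such that
> $$d(S)\rhd g(m_1)\vee\dots\vee g(m_k).$$
> From the premises of these moves, infer $S$.

The axioms are the instances of Fr without premises. The *height* of a derivation is the largest number of inferences on a branch. Every formula in a derivation is a subformula of the end sequent, up to substitution of variables.

**Example.** Let $T$ say that $R$ is a total preorder, so that the propositional logic is S4.3. The guards $uRv$ and $vRu$ justify
$$\frac{\Rightarrow[\Box p\Rightarrow q],[p,\Box q\Rightarrow p]\qquad\quad\Rightarrow[q,\Box p\Rightarrow q],[\Box q\Rightarrow p]}{\Rightarrow[\Box p\Rightarrow q],[\Box q\Rightarrow p]}.$$
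Both premises are axioms. The conclusion expresses $\Box(\Box p\to q)\vee\Box(\Box q\to p)$.

No class of frames closed under direct products has this logic. Its frames would be reflexive, and one of them would have $wRv$ but not $vRw$, since axiom B is not valid. In the square of that frame, $(w,w)$ sees $(w,v)$ and $(v,w)$, neither of which sees the other. This refutes the formula above. The classes of [6, 7, 8] are Horn, hence closed under products, so Theorem 1 covers strictly more logics.

## 4. Structural properties and cut elimination

For a constraint $\Phi$, a *$\Phi$-derivation* is defined like a derivation, with two changes: the side condition of Fr uses $\Phi\wedge d(S)$ in place of $d(S)$, and fresh variables must also avoid $\Phi$. Write $\Phi\vdash_hS$ if $S$ has a $\Phi$-derivation of height at most $h$. Ordinary derivability is the case $\Phi=\top$.

Say that $(\Phi,S)$ *entails* $\psi$ if $\Phi\wedge d(S)\rhd\psi$. It *covers* a signed formula $i$ at a node of $S$ if $i$ occurs in $S$ or, recursively, one of the following holds.

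1. $i=u{:}(A\to B)^\bullet$, and $u{:}A^\circ$ or $u{:}B^\bullet$ is covered.
2. $i=u{:}(A\to B)^\circ$, and both $u{:}A^\bullet$ and $u{:}B^\circ$ are covered.
3. $i=u{:}(\forall xA)^\circ$, and for some $y$, $E(u,y)$ is entailed and $u{:}A(y/x)^\circ$ is covered.
4. $i=u{:}(\Box A)^\circ$, and for some node $v$, $uRv$ is entailed and $v{:}A^\circ$ is covered.
5. $i=u{:}(x=y)^\bullet$, and $x=y$ is entailed.
6. $i=u{:}P(\bar x)^\circ$, and $S$ contains some $v{:}P(\bar y)^\circ$ with $u=v\wedge\bar x=\bar y$ entailed.

A *simulation* $\theta:(\Phi,S)\to(\Phi',S')$ is a sort-preserving substitution of variables for variables such that:

- $\theta$ sends nodes of $S$ to nodes of $S'$;
- $(\Phi',S')$ entails $(\Phi\wedge d(S))\theta$;
- $(\Phi',S')$ covers $i\theta$ for every $i$ in $S$.

We use the following observation.

(∗) *Let $S''$ be a premise of a logical inference with conclusion $S'$, or of a move available in $S'$. Every simulation into $(\Phi',S')$ is a simulation into $(\Phi',S'')$.*

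Indeed, the diagram only grows. The only formula that can disappear is the principal formula of a logical rule, and clauses 1–4 cover it in $S''$. By induction on formulas, everything covered remains covered.

**Lemma 4 (Simulation).** *If $\Phi\vdash_hS$ and $\theta:(\Phi,S)\to(\Phi',S')$ is a simulation, then $\Phi'\vdash_hS'$.*

*Proof.* Induct on $h$. Suppose first that the last inference is logical, with principal formula $i$.

*Case A: $i\theta$ is covered by one of clauses 1–4.* Let $S_1$ be the premise; for $L{\to}$, take the one selected by clause 1. For $R\forall$ or $R\Box$, redefine $\theta$ on the fresh variable to be the witness in clause 3 or 4. This does not affect $S$ or $\Phi$.

The images of the auxiliary formulas are covered. The images of the new conjuncts of $d(S_1)$ are entailed: for $E$- and $R$-atoms by clauses 3 and 4, and for identities because a covered antecedent identity is entailed. So we have a simulation from $(\Phi,S_1)$, and $\Phi'\vdash_{h-1}S'$ by induction.

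*Case B: $i\theta$ occurs in $S'$.* Apply the same rule backwards to it, with any new variable fresh for $\Phi'$ and $S'$. For each premise $S''$, observation (∗) and Case A give $\Phi'\vdash_{h-1}S''$. Hence $\Phi'\vdash_hS'$.

Now suppose that the last inference is Fr, with moves $m_j$. Apart from the succedent formula of an atom move, a required formula can be covered only by occurring. So the image of $m_j$ under $\theta$ is available in $S'$, after replacing that succedent formula by the one from clause 6 if necessary. Call this move $m_j'$. Then
$$\Phi'\wedge d(S')\wedge g(m_j)\theta\rhd g(m'_j),$$
so the moves $m_j'$ satisfy the side condition of Fr.

By (∗), $\theta$ is a simulation from the premise of $m_j$ to that of $m_j'$. For an extension move, first redefine $\theta$ to match the fresh variables of the two premises. Apply the induction hypothesis and then Fr. ∎

**Proof of Theorem 1(b).** The following hold for every $\Phi$. The identity map is a simulation for weakening (by formulas, signature entries or subtrees), for contraction (of formulas or signature entries), and for necessitation $S\mapsto(\Rightarrow[S])$. By (∗) it is also a simulation from a conclusion to each premise.

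For $\Phi=\top$, a substitution of object variables is a simulation, and so is the map merging two sibling nodes. In each case apply Lemma 4. ∎

The next lemma discharges frame hypotheses, although no rule adds them.

**Lemma 5 (Cases).**

*(i) If $\Phi_1\vdash_{h_1}S$ and $\Phi_2\vdash_{h_2}S$, then $\Phi_1\vee\Phi_2\vdash_{h_1+h_2}S$.*

*(ii) If $\Phi\wedge d(S)\rhd g_1\vee\dots\vee g_k$ and $\Phi\wedge g_j\vdash S$ for every $j$, then $\Phi\vdash S$.*

*Proof.* (i) Induct on $h_1+h_2$. By Lemma 4, we may rename the fresh variables of the two last inferences to avoid both $\Phi_1$ and $\Phi_2$.

Let $S'$ be a premise of the last inference of the first derivation. Then $\Phi_1\vdash_{h_1-1}S'$. Also $\Phi_2\vdash_{h_2}S'$, by (∗) and Lemma 4. The induction hypothesis gives $\Phi_1\vee\Phi_2\vdash_{h_1+h_2-1}S'$. The same holds for each premise of the last inference of the second derivation.

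If either last inference is logical, reapply it. Otherwise both are instances of Fr. Write their side conditions as $\Phi_1\wedge d(S)\rhd G_1$ and $\Phi_2\wedge d(S)\rhd G_2$. Then
$$(\Phi_1\vee\Phi_2)\wedge d(S)\rhd G_1\vee G_2 .$$
Apply Fr to the concatenation of the two lists of moves.

(ii) If $k=0$, use Fr with no moves. Otherwise (i) gives $\bigvee_j(\Phi\wedge g_j)\vdash S$. The identity map is a simulation from this pair to $(\Phi,S)$. ∎

**Proof of Theorem 1(c).** We show for all $\Phi$ and $S$ that
$$\Phi\vdash S+u{:}C^\circ\quad\text{and}\quad\Phi\vdash S+u{:}C^\bullet\quad\text{imply}\quad\Phi\vdash S .$$
The main induction is on the number of occurrences of $\to,\forall,\Box$ in $C$.

Let $C=A\to B$. Inversion gives $\Phi$-derivations of $S+u{:}A^\bullet+u{:}B^\circ$, of $S+u{:}A^\circ$, and of $S+u{:}B^\bullet$. Weakening and a cut on $A$ give $S+u{:}B^\circ$. A cut on $B$ gives $S$.

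For the other cases, put $i=u{:}C^\bullet$ if $C$ is $\Box A$, $\forall xA$ or $P(\bar x)$. Put $i=u{:}C^\circ$ if $C$ is an identity or $\bot$. Let $i'$ be $i$ with the opposite sign. Then $i$ is never principal in a logical rule, and $d(S+i)=d(S)$.

Use a subsidiary induction on the height of the derivation of $S+i$. The premises of its last inference have the form $S_j+i$. From $\Phi\vdash S+i'$ we get $\Phi\vdash S_j+i'$ by inversion or weakening. The subsidiary hypothesis therefore gives
$$\Phi\vdash S_j\quad\text{for every premise }S_j+i.\tag{1}$$
If the last inference is logical, reapply it.

Suppose it is Fr. By Lemma 5(ii), it suffices to prove $\Phi\wedge g\vdash S$ for each of its moves $m$, where $g=g(m)$. By Lemma 4, (1) also holds with $\Phi\wedge g$ in place of $\Phi$.

If $m$ is available in $S$, apply Fr with $m$ as its only move, using (1) if it has a premise. Otherwise $m$ requires $i$. No move requires $\bot^\circ$, so there are four cases.

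- **$C=\Box A$ and $g=uRv$.** By clause 4, $(\Phi\wedge g,\ S+v{:}A^\circ)$ covers $i'$. Lemma 4, applied to the derivation of $S+i'$, gives $\Phi\wedge g\vdash S+v{:}A^\circ$. By (1), $\Phi\wedge g\vdash S+v{:}A^\bullet$. Cut on $A$, using the main hypothesis.
- **$C=\forall xA$ and $g=E(u,y)$.** Clause 3 and Lemma 4 give $\Phi\wedge g\vdash S+u{:}A(y/x)^\circ$. By (1), $\Phi\wedge g\vdash S+u{:}A(y/x)^\bullet$. Cut on $A(y/x)$.
- **$C=P(\bar x)$ and $g$ is $u=v\wedge\bar x=\bar y$,** with $v{:}P(\bar y)^\circ$ in $S$. By clause 6, the identity map is a simulation $(\Phi,S+i')\to(\Phi\wedge g,S)$. Apply Lemma 4.
- **$C$ and $g$ are both $x=y$.** The pair $(\Phi\wedge g,S)$ entails $d(S+i')$ and covers $i'$ by clause 5. Apply Lemma 4.

Taking $\Phi=\top$ and removing uppermost cuts one at a time eliminates all cuts. ∎

## 5. Soundness and completeness

This section proves Theorem 1(a).

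### Soundness

A refutation $\iota$ of a conclusion in a $T$-model gives a refutation of some premise, changing $\iota$ only on fresh variables. For the logical rules this follows from the truth clauses.

For Fr, $\iota$ satisfies $d(S)$ and hence the guard of some move. This cannot be an atom, identity or falsum move, since $\iota$ refutes $S$. For a box or instance move, the added formula is true. For an extension move, assign witnesses of $\varepsilon$ to the fresh variables.

Thus every rule preserves holding at a given world of a $T$-model.

### Completeness

Let $S_0$ be underivable. A *task* is a signed formula or a finite list of moves. Enumerate the countably many tasks so that each appears infinitely often. We build an increasing sequence of underivable sequents $S_n$, treating the $n$th task at stage $n$.

- Suppose the task is a signed formula $i$ in $S_n$ to which a logical rule applies. By contraction, $S_n+i$ is underivable. Apply the rule backwards to the added copy, and let $S_{n+1}$ be an underivable premise.
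- Suppose the task is a list of moves giving an instance of Fr with conclusion $S_n$. Let $S_{n+1}$ be an underivable premise.
- Otherwise let $S_{n+1}=S_n$.

Let $S_\omega$ be the union, and let $d(S_\omega)$ be the set of all conjuncts of the diagrams $d(S_n)$.

Call a move available in $S_\omega$ *fulfilled* if it has a premise and the material it adds is already in $S_\omega$. For an extension move, this means that $d(S_\omega)$ contains the conjuncts of $\delta$ for some choice of its bound variables. Moves without a premise are never fulfilled.

We claim that
$$\Sigma=T^*\cup d(S_\omega)\cup\{\neg g(m):m\text{ is available in }S_\omega\text{ and unfulfilled}\}$$
is satisfiable. If not, compactness gives unfulfilled moves $m_1,\dots,m_k$ such that, for all large $n$, they are available in $S_n$ and $d(S_n)\rhd\bigvee_jg(m_j)$. This list is treated at some such stage. If none of its moves has a premise, then $S_n$ is derivable. Otherwise one of them becomes fulfilled. Both are contradictions.

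Take a structure and an assignment $\iota$ satisfying $\Sigma$. Restrict the structure to the values of the nodes of $S_\omega$ and of the object variables. Both sorts remain nonempty. The restriction still satisfies $\Sigma$, because $T^*$ is universal and the other formulas are quantifier-free. Now every element is named, and
$$\text{every available move with a true guard is fulfilled.}\tag{2}$$

In this structure, $\varepsilon$ implies $[\varepsilon]$ by $T^*$. Conversely, $[\varepsilon]$ implies $\varepsilon$ by (2) and $d(S_\omega)$. So the structure is a $T$-frame.

Interpret $P$ at $w$ by
$$\{\iota\bar x:\ u{:}P(\bar x)^\bullet\text{ is in }S_\omega\text{ and }\iota u=w\}.$$
We show by induction on $A$ that each $u{:}A^\bullet$ in $S_\omega$ is true at $\iota u$, and each $u{:}A^\circ$ is false there.

- Antecedent predicate atoms are true by definition, and antecedent identities are true by $d(S_\omega)$. Succedent $\bot$ is false.
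- A true succedent predicate atom, a true succedent identity, or an antecedent $\bot$ would give a move with a true guard and no premise. This contradicts (2).
- Implications of either sign, and succedent formulas $\forall xB$ and $\Box B$, were decomposed at some stage. The induction hypothesis and $d(S_\omega)$ give the required truth value.
- Let $u{:}(\Box B)^\bullet$ be in $S_\omega$. Every successor of $\iota u$ is $\iota v$ for some node $v$. By (2), $v{:}B^\bullet$ is in $S_\omega$, so $B$ is true there.
- Let $u{:}(\forall xB)^\bullet$ be in $S_\omega$. Every element of $D_{\iota u}$ is $\iota y$ for some $y$. By (2), $u{:}B(y/x)^\bullet$ is in $S_\omega$, so it is true.

Hence $\iota$ refutes $S_0$ in a $T$-model. This completes the proof of Theorem 1. ∎

## 6. Interpretation without identity

Call $T$ *basic* if it consists of any of (inc), (dec), (cl), (ser), (ne), together with any set of universally closed implications $\alpha_1\wedge\dots\wedge\alpha_n\to\alpha$ between $R$-atoms, where $n\geq0$. This section proves Theorem 2. All sequents in it are identity-free.

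For basic $T$, the theory $T^*$ consists of definite Horn clauses. So $T^*$ together with $d(S)$ has a least model on the nodes of $S$ and the object variables. Its true atoms are exactly those entailed by $d(S)$. Guards are conjunctions of atoms. Therefore, if $d(S)$ entails a disjunction of guards, it entails one of them.

By discarding premises, we may thus assume that every Fr inference has exactly one move. By Theorem 1, it suffices to interpret a class of sequents that contains those with empty signatures and is closed under passing to premises in this restricted calculus.

Call $S$ *simple* if each variable occurs at most once in its signatures. Simplicity passes to premises, since the rules add only fresh variables to signatures. For a signature variable $y$ of a simple sequent, let $u_y$ be its node.

We use the first of the following three cases that applies. They are exhaustive, since (cl) implies (inc) and (dec).

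### Case 1: $T$ implies both (inc) and (dec)

Take all identity-free sequents. Let $\bar y$ list the signature variables of $S$, and let $S^-$ be $S$ with its signatures erased. All worlds used by a refutation have the same domain. So $\mathrm{fm}^\circ(S)=\forall\bar y\,\mathrm{fm}(S^-)$ holds at the same worlds as $S$.

### Case 2: $T$ contains neither (dec) nor (cl)

Write $u\leadsto^kv$ if there are nodes $u=t_0,\dots,t_k=v$ with $d(S)\rhd t_jRt_{j+1}$ for all $j<k$. Write $u\leadsto v$ if this holds for some $k\ge0$. In the least model, $E$-atoms arise only from signatures and (inc). Hence, for simple $S$,
$$d(S)\rhd E(t,y)\quad\text{implies that $y$ is a signature variable and }u_y\leadsto t.\tag{3}$$

A *route* for an occurrence of $A$ at $v$ is an enumeration $y_1,\dots,y_m$ of the signature variables free in $A$, together with nodes
$$t_1\leadsto t_2\leadsto\dots\leadsto t_m\leadsto t_{m+1}=v$$
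such that $d(S)\rhd E(t_j,y_j)$ for $j\le m$. Our class consists of the simple sequents in which every formula occurrence has a route. It contains all sequents with empty signatures.

The class is closed under passing to premises. Old routes persist, because diagrams grow and new signature variables are fresh. A new formula inherits the route of the formula it came from, with these changes:

- Delete variables that are no longer free, concatenating the paths.
- For $R\Box$ or a box move, extend the last path by one step.
- For $R\forall$ or an instance move at $u$, append the instantiating variable with node $u$, if it is free in the new formula and not yet listed.

To interpret $S$, choose a route for each formula occurrence and a new variable $z$. For an occurrence of $A$ with the route above and $1\le i\le m$, put
$$C_i=\Box^{l}\,\forall y_{i+1}\Box^{k_{i+1}}\cdots\forall y_m\Box^{k_m}\big(A\leftrightarrow A(z/y_i)\big).$$
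Here $t_j\leadsto^{k_j}t_{j+1}$, and $l$ is chosen by (3) so that $u_{y_i}\leadsto^lt_{i+1}$. For $i=m$ the prefix is just $\Box^l$.

For a signature variable $y$, let $e_y=\exists z\bigwedge C_i$, where the conjunction ranges over all formula occurrences and indices with $y_i=y$. Form $S^\circ$ by replacing each signature entry $y$ by the antecedent formula $e_y$ at $u_y$. Put $\mathrm{fm}^\circ(S)=\mathrm{fm}(S^\circ)$. This formula is identity-free and has no new predicate letters.

A refutation of $S$ also refutes $S^\circ$: the value of $y$ is a witness for $e_y$.

Conversely, let $\iota$ refute $S^\circ$ in a $T$-model. Choose a witness $o_y\in D_{\iota u_y}$ for each $e_y$. Let $\iota'$ be $\iota$ with every signature variable $y$ reassigned to $o_y$. Then $\iota'$ satisfies $d(S)$ and hence everything that $d(S)$ entails. So the paths in routes are accessibility paths, and $o_{y_j}\in D_{\iota t_j}$.

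Fix an occurrence of $A$ at $v$. Let $\iota_i$ be $\iota$ with $y_j$ reassigned to $o_{y_j}$ for all $j>i$. The formula $C_i$ is true at $\iota u_{y_i}$ with $z$ assigned $o_{y_i}$. Follow its boxes along the chosen paths and instantiate each $\forall y_j$ by $o_{y_j}$. This shows that $A$ has the same value at $\iota v$ under $\iota_i$ and $\iota_{i-1}$.

Now $\iota_m=\iota$, and $\iota_0$ agrees with $\iota'$ on the free variables of $A$. So $A$ has the same value under $\iota$ and $\iota'$. Hence $\iota'$ refutes $S$, with the same root world.

### Case 3: $T$ contains (dec)

Take all simple sequents. For each signature variable $y$, choose a new unary letter $Q_y$ and a new variable $z_y$. Let $|v|$ be the depth of node $v$.

Form $S^\circ$ by replacing each signature entry $y$ by the antecedent formula $\exists z\,Q_y(z)$ at $u_y$, and adding to the root antecedent
$$\forall\bar z\Big(\bigwedge_y\Diamond^{|u_y|}Q_y(z_y)\ \to\bigwedge_{A\text{ at }v\text{ in }S}\Box^{|v|}\big(A\leftrightarrow A(\bar z/\bar y)\big)\Big).\tag{4}$$
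Put $\mathrm{fm}^\circ(S)=\mathrm{fm}(S^\circ)$. The $Q_y$ are ordinary predicate letters, with no semantic restriction.

If $\iota$ refutes $S$, interpret each $Q_y$ as $\{\iota y\}$ at every world. Then $\iota$ refutes $S^\circ$ on the same frame.

Conversely, let $\iota$ refute $S^\circ$. Choose $o_y\in D_{\iota u_y}$ satisfying $Q_y$ at $\iota u_y$. By (dec), each $o_y$ lies in the domain of the root world. Instantiating (4) by these objects shows that reassigning each $y$ to $o_y$ preserves the values of all formulas of $S$. The reassignment satisfies $d(S)$, so it refutes $S$. ∎

**The exception in Theorem 2 is necessary for simple sequents.** Let $R=\{(w,v),(v,v)\}$ and $U=D_w=\{0,1\}$, and let $P(0)$ at $w$ be the only true atom. Consider the two models with $D_v=\{0\}$ and $D_v=\{1\}$. At $v$, the value of an identity-free formula depends neither on the assignment nor on which model is used. By induction, the models also agree at $w$ on all identity-free formulas. But the sequent $P(x)\Rightarrow[x;\ \Rightarrow P(x)]$ holds at $w$ only in the second.

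## 7. Two obstructions

### Universally closed nesting

The universally closed reading of $X;\Gamma\Rightarrow\Delta,[S_1],\dots,[S_n]$ is
$$\forall X\Big(\bigwedge\Gamma\to\bigvee\Delta\vee\bigvee_k\Box F_k\Big),$$
where $F_k$ is the reading of $S_k$. Signature variables are now bound and can be renamed apart. Accordingly, call an identity-free sequent *universally closed* if it is simple and each signature variable $y$ is free only in formulas at $u_y$ and its descendants.

A *quasi-model* is a frame with a truth relation for identity-free formulas such that:

- truth depends only on the values of free variables and respects substitution of variables;
- $\bot,\to,\Box$ obey their usual clauses;
- if $\forall xA$ is true at $w$, then $A$ is true at $w$ for every value of $x$ in $D_w$.

Thus a false universal formula need not have a counterexample. Refutations in quasi-models are defined as before.

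An inference is *witness-free* for a class of frames if every quasi-model on such a frame that refutes the conclusion also refutes some premise. The soundness argument of §5 shows that every identity-free inference of $\mathsf N(T)$ other than $R\forall$ is witness-free for $T$-frames. So are cut, weakening, contraction, and the modal and domain rules of [7] over their frames.

**Proof of Theorem 3.** The ten logics are K, D, T, K4, D4, S4, K5, D5, K45 and D45. Consider
$$G=\neg\Big(\Diamond(p\wedge\exists y\top)\ \wedge\ \forall y\exists z\,\Box\big(p\to(N(y,z)\wedge\forall x\neg N(x,z))\big)\Big).$$
This is valid with decreasing domains. An object existing at a $p$-successor also exists at the present world, and using it for $y$ contradicts the second conjunct.

Define a model $M$ on $\{w,v\}$ with $R=\{(w,v),(v,v)\}$, adding $(w,w)$ for T and S4. This relation satisfies the conditions of the logic in question. Put
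$$U=\mathbb N\cup\{b\},\qquad D_w=\mathbb N,\qquad D_v=\{b\},$$
where $b\notin\mathbb N$. The only true atoms are $p$ and $N(n,n+1)$, for $n\in\mathbb N$, all at $v$. Then $G$ is false at $w$.

Call a universally closed sequent *bad* if it has a refutation in $M$ giving all non-signature variables values in $\mathbb N$. The sequent $\Rightarrow G$ is bad. We show that each permitted inference with a bad conclusion has a bad premise. It follows that $\Rightarrow G$ has no derivation.

For $R\forall$, assign a counterexample to the new signature variable.

Now take a witness-free inference whose conclusion $S$ is bad, as shown by $\iota$. Let $Y$ be the finite set of numerical values of the variables of $S$, and let $a=\max(Y\cup\{0\})+2$. We have:

(†) *For assignments into $Y\cup\{a,b\}$, switching the values of any variables between $a$ and $b$ does not change truth at $v$.*

This follows by induction on formulas. No true atom over this set involves $a$ or $b$, quantifiers at $v$ range over $\{b\}$, and $v$ sees only itself.

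Define $Q$ on the same worlds and relation, with $U=D_w=Y\cup\{a\}$ and $D_v=\{a\}$. Its truth relation is that of $M$, restricted to assignments into $Y\cup\{a\}$. Its domains are decreasing. The condition on $\forall$ holds at $w$ by inclusion of domains, and at $v$ by (†). So $Q$ is a quasi-model on a frame of the logic.

A variable with $\iota$-value $b$ lies in the signature of a node sent to $v$. All descendants of that node are sent to $v$, so the variable is free only in formulas evaluated at $v$. By (†), changing all such values to $a$ gives a refutation of $S$ in $Q$. (Variables not occurring in $S$ may be given the value $a$.)

Hence $Q$ refutes some premise $S'$. In that refutation, change from $a$ to $b$ the values of the signature variables whose nodes are sent to $v$. Since $S'$ is universally closed, (†) shows that the result refutes $S'$ in $M$. All other values lie in $\mathbb N$, so $S'$ is bad. ∎

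### The usual axiom systems

Completeness in [7] is proved by simulating axiom systems. Without identity that method can fail. Corsi [3] showed that the identity-free system for B with the Barcan formula is incomplete. The failure also occurs without any domain axiom.

Let $\mathsf H$ be the identity-free system obtained from [7, Table 2]. Its rules are modus ponens, necessitation and generalisation. Its axioms are the tautologies, K, and

- $\forall y(\forall xA\to A(y/x))$;
- $\forall x\forall yA\to\forall y\forall xA$;
- $\forall x(A\to B)\to(\forall xA\to\forall xB)$;
- $A\to\forall xA$, for $x$ not free in $A$.

**Proposition 6.** *If $L\subseteq\{\mathrm D,\mathrm T,\mathrm B,4,5\}$ contains $\mathrm B$ or $5$, then $\mathsf H+L$ is incomplete for its varying-domain frames.*

*Proof.* In a symmetric or Euclidean frame, $rRw$ and $wRv$ imply $vRw$. So
$$J=\Box\forall x\Box\forall y\Diamond\big(N(x,y)\to\exists zN(z,y)\big)$$
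is valid: for the diamond, return to the world where $x$ was chosen.

Take $W=U=\mathbb N$, $R={\le}$ and $D_i=\{i\}$. At every world let $N(a,b)$ hold iff $a$ is even, $b$ is odd and $a<b$. All other atoms are false. Call a formula *good* if it is true at each $i$ under every assignment with values at most $i$. The three rules preserve goodness, and the axioms of $\mathsf H$, D, T and 4 are good.

To treat B, fix $i$ and an even $e\ge0$. Relate assignments $\sigma,\sigma'$ if, for every $x$, either $\sigma x=\sigma'x\le i$, or $\sigma x\ge i$ and $\sigma'x=\sigma x+e$. Related assignments agree on parities and on the order of values of opposite parity. They therefore agree on atoms.

By induction on $A$, for all $j\ge i$ and all related $\sigma,\sigma'$, the formula $A$ is true at $j$ under $\sigma$ iff it is true at $j+e$ under $\sigma'$. The quantifier step matches the objects $j$ and $j+e$. The modal step matches the worlds $j'$ and $j'+e$.

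So if $A$ is true at $i$ under an assignment with values at most $i$, it is true at every $i+e$ under that assignment. Thus every instance $A\to\Box\Diamond A$ of B is good. Since 5 follows from B and 4, all theorems of $\mathsf H+L$ are good.

But $J$ is false at $0$. Choose world $0$, then $x=0$, then world $1$, then $y=1$. At every $j\geq1$, $N(0,1)$ is true and $N(j,1)$ is false. ∎

By Theorem 1, both $G$ and $J$ have cut-free, identity-free derivations in the corresponding calculi $\mathsf N(T)$.

## 8. Scope

Theorem 1 does not cover conditions such as directedness or density, whose existential witnesses are not attached as trees. Theorem 2 is proved only for basic theories. Theorem 3 does not exclude universally closed calculi with additional rules that produce quantifier witnesses.
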